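\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bdy}{\partial}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\wh}{\widehat}

\title[Dehn fillings of a link-manifold]{Decision problems in the space of
Dehn fillings of a link-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaco and Sedgwick gave algorithms that search the infinitely many Dehn
fillings of a 3--manifold with one boundary torus for six kinds of manifold.
We show that all six existence problems are decidable for any number of
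boundary tori: one can decide whether some filling 1) is reducible,
2) contains a two-sided incompressible surface, 3) is Haken, 4) fibers over
$S^1$, 5) is the 3--sphere, or 6) is a lens space.

For reducible, 3--sphere and lens space fillings we prove more, and the same
holds for toroidal fillings, hyperbolic fillings and fillings with finite
fundamental group. The slopes on a given torus that extend to such a filling
are recognized by a computable finite automaton. The Haken and fibered
problems are reduced, through normal surface theory, to the existential
theory of addition and divisibility.
\end{abstract}

\maketitle

\section{Introduction}

A {\it link-manifold} is a compact, connected, orientable 3--manifold $X$
whose boundary is a union of tori $T_1,\dots,T_k$. We allow $k=0$; when
$k=1$, $X$ is a {\it knot-manifold}. A {\it slope} on a torus is an isotopy
class of essential simple closed curves. A {\it multislope}
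$\alpha=(\alpha_1,\dots,\alpha_k)$ has one slope on each $T_i$, and the
{\it Dehn filling} $X(\alpha)$ is the closed manifold formed by attaching
solid tori with these meridians. We use the same notation when only some of
the tori are filled. The minimal intersection number of two slopes is their
{\it distance} $\Delta$, and the {\it line} $L_a$ is the set of slopes at
distance one from $a$.

Manifolds are given by triangulations. Incompressible surfaces are two-sided
and have no sphere components. A closed manifold is {\it toroidal} if it
contains an incompressible torus, and {\it Haken} if it is irreducible and
contains an incompressible surface. Hyperbolic means complete and of finite
volume. We do not count $S^3$ or $S^2\times S^1$ as lens spaces.

For a knot-manifold, Jaco and Sedgwick \cite{JS} showed how to find the
fillings that are reducible, contain an incompressible surface, are Haken,
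fiber over $S^1$, are $S^3$, or are lens spaces. Any single filling can be
tested for these properties, so the content of their theorem is that an
infinite search can be completed. It rests on the finiteness of the set of
boundary slopes of normal and almost normal surfaces, which fails for
$k\geq2$.

Several later results concern arbitrary $k$. Jaco, Rubinstein and Sedgwick
\cite{JRS} decide whether a link-manifold contains an essential planar
surface. Matou\v{s}ek, Sedgwick, Tancer and Wagner \cite{MSTW} decide
whether a 3--manifold embeds in $S^3$; for a link-manifold this is the
existence of an $S^3$ filling. Agol \cite{Ag2} lists the exceptional
fillings of a hyperbolic manifold all of whose proper subfillings are
hyperbolic. Rieck and Yamashita \cite{RY} show, in several situations, that
the slopes on one torus which extend to a filling of a specified kind form a
bounded set in the Farey graph. The closest result is due to Schmalian
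\cite{Sch}. Given $X$ and {\it one} manifold $M$, he describes the
multislopes with $X(\alpha)\cong M$ by a decidable system of quadratic
Diophantine conditions.

Five of the six questions of \cite{JS} ask about an infinite class of
manifolds, so they cannot be settled by testing one target $M$ at a time. To
our knowledge they have remained open for general link-manifolds, and we
answer them here. The obstacle is that, after one short slope is filled, a
hyperbolic manifold may break into several pieces. Further fillings may then
turn some of these into solid tori, whose meridians range over complicated
infinite sets. We must therefore solve each problem with the slopes
constrained to lie in such sets.

In Section 2 we recall the two kinds of constraint that we use. The first is
that of a {\it rational} set of slopes, one recognized by a finite automaton
over $GL_2(\Z)$. Finite sets, lines and their Boolean combinations are
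rational. The second is definability by addition and divisibility.

In Section 3 we replace the space of Dehn fillings by a {\it pattern}, a
finite set of blocks with a rational set of gluing maps for each pair of
tori. We show that every pattern reduces to finitely many patterns in which
the prime decomposition of each member is visible. The moves are familiar
from the plumbing calculus \cite{Ne}, and induction over short slopes is used
in \cite{Ag2,RY,Sch}. What we add is that the moves can be made on a whole
pattern at once, with the choices of gluing maps remaining independent. In
Section 4 this gives Theorem \ref{T-exceptional}.

\medskip
\noindent{\bf Algorithm E.} {\it Given a link-manifold $X$ and an index $i$,
compute the rational set of slopes on $T_i$ that extend to a filling which is
$S^3$; is a lens space; has finite fundamental group; is reducible; is
toroidal; or is hyperbolic. Decide whether there are no such fillings,
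finitely many or infinitely many, and list them in the finite case.}
\medskip

Boolean combinations of these properties are allowed, as are rational
constraints on all the slopes. The case of finite fundamental group answers,
for every $k$, a problem posed for $k=1$ at the end of \cite{JS}.

In Section 5 we study essential surfaces in a hyperbolic link-manifold.
Proposition \ref{P-long} computes a finite set of slopes on each torus, {\it
independent of the surface}, outside of which capping off neither compresses
a surface nor creates a fiber, apart from one twisting construction. The part
about fibers is an effective relative of a theorem of Leininger, Minsky,
Souto and Taylor \cite[Theorem 1.5]{LMST} on fibrations of sufficiently long
fillings; see also Ni and Wang \cite{NW} for $k=1$. The role of lines goes
back to \cite{CGLS}. In Section 6 we deduce Theorem \ref{T-essential}.

\medskip
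\noindent{\bf Algorithms S, H and F.} {\it Given a link-manifold $X$, decide
whether some Dehn filling of $X$ contains an incompressible surface; whether
some Dehn filling is Haken; and whether some Dehn filling fibers over $S^1$.}
\medskip

Here each slope may be confined to a Boolean combination of finite sets and
lines. These three algorithms decide existence. Unlike Algorithm E, and
unlike their counterparts for $k=1$ in \cite{JS}, they do not describe the
set of all solutions. We use the geometrization theorem throughout.

\section{Rational sets and definable sets}

\subsection{Rational sets}
Let $\Gamma=GL_2(\Z)$ and
$U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Take a finite
automaton whose transitions are labeled by elements of $\Gamma$. The products
of the labels along its accepting paths form a {\it rational} subset of
$\Gamma$. Rational sets are always given by automata. Finite sets and
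finitely generated subgroups are rational, as are unions, products and
inverses of rational sets. The next theorem holds because $\Gamma$ is
virtually free; see \cite{DPS} for its use in decision problems about
matrices.

\begin{thm}\label{T-boolean}\cite{Ben,Se,Si}
Intersections and complements of rational subsets of $\Gamma$ are rational
and can be computed. One can decide whether a rational subset is empty, and
whether it is finite.
\end{thm}

A subset of $\Z$ is {\it semilinear} if it is a finite union of sets
$\{a+bm:m\geq0\}$ with $a,b\in\Z$. These are, effectively, both the rational
subsets of $\Z$ and the subsets definable in Presburger arithmetic \cite{GS}.

Fix a homology basis for a torus. A matrix in $\Gamma$ {\it represents} the
slope given by its first column. A set $R$ of slopes is {\it rational} if the
set $\widetilde R$ of all matrices representing its elements is rational.
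This does not depend on the basis.

\begin{lem}\label{L-rational}
The following hold, with all constructions effective.
\begin{enumerate}
\item If $Q\subset\Gamma$ is rational, then $\{n:U^n\in Q\}$ is semilinear,
and the slopes represented by $Q$ form a rational set.
\item For fixed $d\geq1$, a set of slopes of the form $(n,d)$ is rational if
and only if the corresponding set of integers $n$ is semilinear.
\item The rational sets of slopes form a Boolean algebra containing the
finite sets and the sets $\{\alpha:\Delta(\alpha,a)=d\}$. One can decide
whether such a set is empty or finite, and list it if it is finite.
\end{enumerate}
\end{lem}

\begin{proof}
Take an automaton for $Q\cap\langle U\rangle$ with one initial state, in
which every state lies on an accepting path. For each state $p$ let $g_p$ be
the product along some path from the initial state to $p$, the empty path for
the initial state itself. If a transition from $p$ to $q$ has label $x$, then
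$g_pxg_q^{-1}\in\langle U\rangle$; and $g_q\in\langle U\rangle$ for accepting
$q$. Relabeling by these elements shows that $Q\cap\langle U\rangle$ is a
rational subset of $\langle U\rangle\cong\Z$. Let $B$ be the finitely
generated group of upper triangular matrices. The matrices representing a
given slope form a coset $gB$, and $QB$ is rational. This proves (1).

For $0\leq r<d$ with $r$ prime to $d$, let $g_r$ represent $(r,d)$. Then
$U^mg_r$ represents $(r+md,d)$, so (2) follows from (1).

The first assertion of (3) follows from (2) and Theorem \ref{T-boolean}. By
the Euclidean algorithm, the words in $U$ and its transpose $U^t$, multiplied
on the right by $U^t$, represent each positive slope exactly once. Reflecting
this set and adding two matrices gives a rational transversal for $\Gamma/B$.
Intersect $\widetilde R$ with this transversal and apply Theorem
\ref{T-boolean}.
\end{proof}

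\subsection{Addition and divisibility}
Call a subset of $\Z^n$ {\it definable} if it is given by an existential
formula in the structure $(\Z;0,1,+,<,\mid\,)$, where $\mid$ is divisibility.
Definable sets are closed under finite unions and intersections, products,
projections, and linear images and preimages.

\begin{thm}\label{T-div}\cite{Bel,Li}
There is an algorithm to decide whether a definable set is empty.
\end{thm}

For $Q\subset\Gamma$ put $\Rel(Q)=\{(v,gv):v\in\Z^2,\ g\in Q\}$. For a set
$R$ of slopes, let $\Cone(R)$ be the set of nonzero integer multiples of the
classes of the slopes in $R$.

\begin{lem}\label{L-definable}
If $R$ is a Boolean combination of finite sets and lines, then $\Cone(R)$ is
definable. If $S\subset\Z$ is semilinear and $U^S=\{U^n:n\in S\}$, then
$\Rel(U^S)$ is definable.
\end{lem}

\begin{proof}
The cone of one slope, and that of its complement, are given by linear
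equations and inequalities. For $a=(1,0)$ we have
$\Cone(L_a)=\{(x,y):y\neq0,\ y\mid x\}$. The cone of the complement of $L_a$
is definable too, since for $y\neq0$ we have $y\nmid x$ exactly when
$y\mid x-r$ for some $0<r<|y|$. Finally, $(x',y)=U^{a+bm}(x,y)$ for some
$m\geq0$ exactly when $by$ divides $x'-x-ay$ and these two numbers do not
have opposite signs.
\end{proof}

\section{Patterns of gluings}

\subsection{Blocks}
The prime and JSJ decompositions of a link-manifold can be computed, the
pieces can be recognized, and the structures on the hyperbolic pieces can be
computed exactly, with algebraic holonomy \cite{JT,Ma,Ku}.

Call a slope on a cusp of a hyperbolic manifold {\it short} if its Euclidean
length is at most $7$ times that of the shortest slope on that cusp. The
short slopes form a finite computable set. By Shimizu's lemma, the cusp
neighborhoods on which the shortest slopes have length one have disjoint
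embedded interiors. Hence the $2\pi$ theorem \cite{BH} and geometrization
show that {\it filling any set of cusps along slopes that are not short gives
a hyperbolic manifold.}

Let $v(X)$ be the total volume of the hyperbolic JSJ pieces of the prime
summands of $X$. The following is well known.

\begin{lem}\label{L-volume}
The values of $v$ form a well-ordered set. If $H$ is hyperbolic and $a$ is a
slope on one of its boundary tori, then $v(H(a))<v(H)$.
\end{lem}

\begin{proof}
Hyperbolic volumes form a well-ordered set of positive numbers
\cite[Chapter 6]{Th1}, and so do their finite sums. The function $v$ is a
constant multiple of simplicial volume \cite{So}. For large $n$, the orbifold
$O$ with underlying space $H(a)$ and cone angle $2\pi/n$ along the core is
hyperbolic, of volume less than $v(H)$ \cite{Th1,NZ}. A manifold cover of $O$
of degree $d$ maps to $H(a)$ with degree $d$. So $v(H(a))$ is at most the
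volume of $O$.
\end{proof}

A {\it block} is an oriented manifold, with a homology basis on each boundary
torus, of one of three kinds: a solid torus $V$; the product $P$ of a pair of
pants and a circle; or a hyperbolic link-manifold $H$. The circle factor of
$P$ is its {\it fiber} $f$.

\begin{lem}\label{L-blocks}
Given an oriented link-manifold $X$, one can compute a manifold $X'$, glued
from blocks along some of their boundary tori, and an identification of $X$
with the connected sum of the components of $X'$. The hyperbolic blocks have
total volume $v(X)$.
\end{lem}

\begin{proof}
Use the prime and JSJ decompositions. It remains to cut up a Seifert
manifold. Remove the preimages of M\"obius bands in the base, and
neighborhoods of the exceptional fibers and of some regular fibers, so as to
leave the product of a circle and an orientable surface of negative Euler
characteristic. This is a union of copies of $P$. The preimage of a M\"obius
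band is the twisted $I$--bundle over the Klein bottle, which is $P$ with two
solid tori attached. The homeomorphisms needed exist, and so are found by
search.
\end{proof}

\subsection{Patterns and moves}
A {\it pattern} $\Pi$ is a finite set of blocks, a partition of all their
boundary tori into pairs called {\it edges}, and, for each edge $e$, a
nonempty rational set $R_e\subset\Gamma$ of orientation-reversing gluing
maps, called its {\it label}. Reversing the direction of an edge inverts its
label. The {\it volume} of $\Pi$ is the total volume of its hyperbolic
blocks.

A {\it member} of $\Pi$ is a choice $g=(g_e)$ with $g_e\in R_e$. Gluing gives
a closed oriented manifold, possibly disconnected. We write $M(g)$ for the
connected sum of its components, and say that $g$ has a property if $M(g)$
does. A {\it leg} is an edge joining a block $V$ to a block $P$ or $H$. The
{\it slopes of the leg} are the images of the meridian of $V$ under the maps
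in its label. They form a rational set.

Given $X$ and nonempty rational sets $R_i$ of slopes on $T_i$, apply Lemma
\ref{L-blocks}. Attach a block $V$ to each $T_i$, using as label all
orientation-reversing maps that take the meridian into $R_i$. We call the
result the {\it filling pattern}. Its members give exactly the manifolds
$X(\alpha)$ with $\alpha\in R_1\times\dots\times R_k$.

We use three moves. None changes the set of manifolds $M(g)$.

\smallskip
{\it Splitting.} Partition the slopes of a leg into finitely many rational
sets. Replace $\Pi$ by the corresponding patterns, one for each nonempty
part.

\smallskip
{\it Filling.} Suppose a leg at a block $H$ has just one slope $a$. Replace
$H$ and the solid torus by the blocks that Lemma \ref{L-blocks} gives for
$H(a)$. The new edges have one-element labels, and the old labels are
rewritten in the new bases. Likewise, if the only slope of a leg at $P$ is
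$f$, replace $P(f)=V\#V$ by two blocks $V$. In either case the old glued
manifold is recovered from the new one by removing pairs of balls and
identifying the resulting spheres. So $M(g)$ may have lost some summands
$S^2\times S^1$, whose number depends only on the underlying graphs. Restore
them by adding that many components $V\cup V=S^2\times S^1$.

\smallskip
{\it Collapsing.} Suppose all slopes of a leg at $P$ lie in $L_f$, and the
other two tori of $P$ belong to distinct edges $e_1$ and $e_2$. The slopes
are $(n,1)$ in a basis starting with $f$, where $n$ ranges over a semilinear
set $S$. For each $n$, the union of $P$ and the solid torus is $T^2\times I$.
In suitable bases it identifies the homology of its two ends by $AU^n$, with
$A$ a fixed matrix. Delete these two blocks, and merge $e_1$ and $e_2$ into
one edge with the rational label
\begin{equation}\label{E-merge}
R_{e_2}\,A\,U^S\,R_{e_1}.
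\end{equation}
The three factors that vary in \eqref{E-merge} are chosen independently, and
occur in no other label. Hence the members of the old pattern map {\it onto}
the members of the new one.

\smallskip
A leg is {\it settled} in each of the following cases: it is at a block $H$
and none of its slopes is short; it is at a block $P$ and all its slopes have
distance at least $2$ from $f$; or it is at a block $P$ whose other two tori
are paired with each other, and all its slopes lie in $L_f$. A pattern is
{\it reduced} if all its legs are settled.

\begin{prop}\label{P-reduce}
There is an algorithm that transforms a pattern, by finitely many moves, into
finitely many reduced patterns of no greater volume.
\end{prop}

\begin{proof}
Choose an unsettled leg. If it is at a block $H$, split its slopes into the
individual short slopes and the remainder, and fill along each short slope.
If it is at a block $P$, split according as the distance from $f$ is $0$,
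$1$, or at least $2$. Fill in the first case. Collapse in the second, unless
the leg is now settled.

In each resulting pattern the triple
\[
(\text{volume},\ \text{number of blocks }P,\ \text{number of unsettled legs})
\]
is lexicographically smaller than before. By Lemma \ref{L-volume} there is no
infinite descending sequence of triples. The process is finitely branching,
so it stops by K\"onig's lemma.
\end{proof}

In a member of a pattern, a {\it piece} is a block $P$ or $H$ together with
the solid tori on its legs.

\begin{lem}\label{L-cases}
A connected reduced pattern has one of the following forms.
\begin{itemize}
\item[(L)] Two solid tori. A member is $S^2\times S^1$, $S^3$ or a lens
space, according as the meridians have distance $0$, $1$ or at least $2$.
\item[(S)] One block $P$ with three legs. Every member is Seifert fibered
over $S^2$ with three exceptional fibers.
\item[(H)] One block $H$, all of whose edges (if any) are legs. Every member
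is hyperbolic.
\item[(B)] One block $P$, with two tori paired and a leg whose slopes lie in
$L_f$. Every member is a torus bundle over $S^1$.
\item[(T)] Some edge meets no block $V$, and the form is not {\rm(B)}. Every
member is irreducible, the tori between pieces are incompressible, and no
piece is $T^2\times I$.
\end{itemize}
In particular every member is prime.
\end{lem}

\begin{proof}
If every edge meets a solid torus we have (L), (S) or (H). In case (T), each
piece is either cusped hyperbolic, or $P$ with at most two boundary tori
filled by exceptional fibers. These are irreducible, have incompressible
boundary, and are not $T^2\times I$.
\end{proof}

We recall the standard facts about case (S); see \cite[Chapter VI]{Ja}. Write
the three slopes as $(n_i,d_i)$ with $d_i\geq2$, in the bases given by the
fiber and a section. Put $\sigma=\sum1/d_i$ and $\epsilon=\sum n_i/d_i$. The
manifold is irreducible. Its fundamental group is not cyclic, and is finite
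exactly when $\sigma>1$. It is Haken exactly when $\epsilon=0$, and this is
also the condition for it to fiber over $S^1$. It is toroidal exactly when
$\epsilon=0$ and $\sigma=1$.

\section{Decision Problems: Exceptional Fillings}

\begin{thm}\label{T-exceptional}
Let $\mathcal P$ be a Boolean combination of the following properties of a
closed 3--manifold: being $S^3$, being a lens space, having finite
fundamental group, being reducible, being toroidal, being hyperbolic. Given a
link-manifold $X$ and rational sets of slopes $R_i$ on $T_i$, put
\[
\Sigma=\{\alpha\in R_1\times\dots\times R_k:X(\alpha)\text{ has }\mathcal P\}.
\]
Then the projection of $\Sigma$ to each factor is a rational set, and there
is an algorithm to compute it. In particular, one can decide whether $\Sigma$
is empty, finite or infinite, and list it when it is finite.
\end{thm}

\begin{proof}
For an edge $e$ of a pattern $\Pi$, let $\Sol_e(\Pi)$ be the set of $g_e$ as
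$g$ ranges over the members having $\mathcal P$. Say that $\Pi$ is {\it
solved} when we have decided whether such a member exists and computed every
$\Sol_e(\Pi)$ as a rational set. By Lemma \ref{L-rational} it is enough to
solve the filling pattern. Indeed, $\Sigma$ is finite exactly when all its
projections are, and individual multislopes are tested by taking the $R_i$ to
be single slopes.

\begin{claim}
Every reduced pattern can be solved.
\end{claim}

Divide the prime closed orientable manifolds into seven {\it types}: $S^3$;
$S^2\times S^1$; lens spaces; those with finite noncyclic group; toroidal
ones; hyperbolic ones; and the rest. Whether a connected sum has $\mathcal P$
is determined by the list of types of its summands. The components of a
pattern vary independently. So it suffices to find, for a connected reduced
pattern and each type, whether that type occurs, and the values of each $g_e$
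among the members of that type.

In cases (H), (B) and (T) all members have the same type. In case (L) the
type is determined by a distance, and Lemma \ref{L-rational}(3) applies. In
case (S), split each leg according to the value of $\min(d_i,7)$. These
values determine whether $\sigma$ is less than, equal to or greater than $1$.
If $\sigma\neq1$, the type is now constant. If $\sigma=1$, then the $d_i$ are
fixed and each $n_i$ ranges over a semilinear set, by Lemma
\ref{L-rational}(2). The type depends only on whether $\sum n_i/d_i=0$. This
condition and its negation are Presburger formulas, so their solution sets
have computable semilinear projections. Lemma \ref{L-rational}(2) now proves
the claim.

\begin{claim}
If the patterns produced by a move are solved, then the original pattern can
be solved.
\end{claim}

For a splitting, take unions. For a filling, the sets belonging to surviving
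edges change only by changes of basis. The set for the deleted leg is its
whole label or is empty, according as the new pattern does or does not have a
member with $\mathcal P$.

For a collapse, the sets of the uninvolved edges are unchanged. Let $Q$ be
the set computed for the edge with label \eqref{E-merge}. A member of the old
pattern has $\mathcal P$ exactly when its image does. So
\[
\Sol_{e_1}=R_{e_1}\cap(R_{e_2}AU^S)^{-1}Q,\qquad
\Sol_{e_2}=R_{e_2}\cap Q(AU^SR_{e_1})^{-1}.
\]
The slopes that occur on the deleted leg are the $(n,1)$ with $n\in S$ and
$U^n\in(R_{e_2}A)^{-1}QR_{e_1}^{-1}$. All these sets are rational and
computable, by Theorem \ref{T-boolean} and Lemma \ref{L-rational}. This
proves the claim, and Proposition \ref{P-reduce} finishes the proof.
\end{proof}

Any of the $R_i$ may be a single slope. So the theorem determines $\Sigma$
one coordinate at a time: after any slopes have been chosen, it computes all
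choices for the next slope that can still be completed. Note also that
``irreducible, not toroidal and not hyperbolic'' is an allowed property. Thus
the theorem covers the irreducible, atoroidal Seifert fibered fillings.

\medskip
\noindent{\bf Algorithm E.} {\it Compute the projections of $\Sigma$.}

{\bf Step 1.} Build the filling pattern and reduce it, recording the moves.

{\bf Step 2.} Solve each reduced pattern, as in the first claim.

{\bf Step 3.} Carry the answers back through the moves, as in the second
claim, and read off the slopes on each $T_i$.

\section{Essential surfaces and long slopes}

In this section $H$ is a hyperbolic link-manifold with boundary tori
$T_1,\dots,T_k$, where $k\geq1$. An {\it essential} surface in $H$ is a
nonempty, properly embedded, two-sided surface whose components are
incompressible, $\bdy$--incompressible and not boundary parallel. Its
components have negative Euler characteristic.

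Suppose $K\subset\{1,\dots,k\}$ and $\alpha=(\alpha_i)_{i\in K}$. An
essential surface $F$ is {\it compatible} with $\alpha$ if its boundary
curves on $T_i$ have slope $\alpha_i$, for each $i\in K$. We then write $K_0$
for the set of $i\in K$ with $F\cap T_i=\emptyset$, and $H'$ for the filling
of $H$ along the $\alpha_i$ with $i\in K\setminus K_0$. Capping off $F$ with
meridian disks gives a surface $\wh F\subset H'\subset H(\alpha)$.

\begin{prop}\label{P-long}
Given $H$, one can compute finite sets $S_i$ of slopes on $T_i$, containing
the short slopes, with the following property. Suppose that
$\alpha_i\notin S_i$ for all $i\in K$, and that $F$ is an essential surface
compatible with $\alpha$. Then at least one of the following holds.
\begin{enumerate}
\item For some $j\in K_0$ and some $a\in S_j$ with $\alpha_j\in L_a$, there
is an embedded annulus in $H'$, with interior disjoint from $\wh F$, joining
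a curve in $\wh F$ to a curve of slope $a$ in $T_j$.
\item $\wh F$ is incompressible in $H(\alpha)$. Moreover, if $\wh F$ is a
connected fiber of a fibration of $H(\alpha)$ over $S^1$, then
$K_0=\emptyset$ and $F$ is a fiber of a fibration of $H$.
\end{enumerate}
\end{prop}

The first alternative is harmless, for the following standard reason.

\begin{lem}\label{L-twist}
In case {\rm(1)}, replace $\alpha_j$ by any other slope in $L_a$. If $\wh F$
was incompressible, or was a fiber, then it remains so.
\end{lem}

\begin{proof}
Cut $H(\alpha)$ along $\wh F$. A regular neighborhood of the annulus and the
$j$th filling solid torus is a solid torus. It meets the copies of $\wh F$ in
one annulus, which is longitudinal because $\Delta(\alpha_j,a)=1$. So it is a
collar on its frontier. Removing it does not change the homeomorphism type of
the cut manifold paired with the copies of $\wh F$, and what is left does not
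depend on $\alpha_j$.
\end{proof}

\subsection{The complement of a normal surface}
Fix a triangulation of $H$ with one vertex on each $T_i$ \cite[\S3]{JS}. Let
$F$ be an essential surface in normal form. Let $Y$ be $H$ cut along $F$, and
let its {\it horizontal boundary} $\bdy_hY$ be the two copies of $F$. Then
$Y$ is irreducible and $\bdy_hY$ is incompressible.

Following Floyd and Oertel \cite{FO}, identify normal disks of the same type
to get a branched surface carrying $F$. Choose its fibered neighborhood $\nu$
so that the horizontal boundary of $\nu$ lies in $\bdy_hY$. Then $Y\cap\nu$
is an $I$--bundle. The curves of $\bdy F$ on $T_i$ are essential, so they can
be oriented to cross each edge of $T_i$ always in the same direction
\cite[\S3]{JS}. It follows that the $I$--fibers lying in $\bdy H$ are
spanning arcs of the annulus components of $Y\cap\bdy H$. Therefore a regular
neighborhood $E$ of the union of $Y\cap\nu$ with these annuli is again an
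$I$--bundle, with horizontal boundary $E\cap\bdy_hY$. Its frontier in $Y$
consists of vertical annuli, which we call {\it walls}.

Let $G$ be the closure of $Y\setminus E$, with horizontal boundary
$G\cap\bdy_hY$. Up to isotopy in $H$, the manifold $G$ and the walls depend
only on which normal disk types occur in $F$. So we can compute a finite list
containing all the possibilities, and from it two further finite lists.
\begin{itemize}
\item The list $\mathcal C$ consists of the cores of walls that are not
null-homotopic in $H$.
\item The list $\mathcal G$ consists of the manifolds, with specified
horizontal boundary, obtained from a component of some $G$ as follows. Each
wall is left alone, or is declared to be horizontal, or is capped with a
2--handle $D^2\times I$ whose ends $D^2\times\bdy I$ are horizontal. Any tori
$T_j$ in the boundary keep their names and bases.
\end{itemize}

Call a wall {\it nontrivial} if its core is not null-homotopic in $H$.

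\begin{lem}\label{L-guts}
Cut $Y$ along its nontrivial walls. Each resulting component $W$ is of one of
two kinds. Either it is an $I$--bundle with horizontal boundary
$W\cap\bdy_hY$, or it is homeomorphic to a member of $\mathcal G$, respecting
horizontal boundaries and the tori $T_j$. The annuli of $Y\cap\bdy H$ lie in
components of the first kind, and its tori lie in components of the second
kind.
\end{lem}

\begin{proof}
Let $A$ be a trivial wall. Its boundary curves bound disks $\delta,\delta'$
in $\bdy_hY$. Compressing $A$ gives two disks, parallel to $\delta$ and
$\delta'$ because $Y$ is irreducible. We recover $A$ by tubing these
together. So $A$ cuts off a submanifold $Q_A$ of $Y$, as follows. If $\delta$
and $\delta'$ are disjoint, then $Q_A$ is a 2--handle with ends $\delta$ and
$\delta'$. If $\delta\subset\delta'$, then $Q_A$ is a knot exterior, possibly
a solid torus, meeting $\bdy Y$ in the annulus between $\bdy\delta$ and
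$\bdy\delta'$. In that case a regular neighborhood of $Q_A\cup\delta$ is a
ball.

In both cases $Q_A$ misses $\bdy H$, and $\pi_1(Q_A)$ has trivial image in
$\pi_1(H)$. So $Q_A$ contains no nontrivial wall. Every component of $Y$ has
nontrivial image in $\pi_1(H)$, since it contains a copy of a component of
$F$. By van Kampen's theorem, two sets $Q_A$ cannot cover a component of $Y$.
Hence any two of them are disjoint or nested. It follows that $W$ is the
union of one component $W_0$ of $E$ or of $G$ with the sets $Q_A$ for the
trivial walls $A$ of $W_0$.

Suppose $W_0\subset E$ and that some such $Q_A$ is a knot exterior. Then a
component of the horizontal boundary of $W_0$ lies in $\delta$. As $\pi_1(H)$
is torsion free, $\pi_1(W_0)$ has trivial image in it. So all walls of $W_0$
are trivial, and $W$ is a whole component of $Y$ with trivial image in
$\pi_1(H)$. This is impossible. Hence all the $Q_A$ are 2--handles and $W$ is
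an $I$--bundle.

Suppose $W_0\subset G$ and that $Q_A$ is a knot exterior. A regular
neighborhood of $Q_A\cup\delta$ in $W$ is a ball meeting $\bdy W$ in a
horizontal disk. It is still such a ball after we delete $Q_A$ and declare
$A$ horizontal. So this operation does not change $W$ up to a homeomorphism
that is the identity outside the ball. Performing it on the knot exteriors
one at a time gives a member of $\mathcal G$.

The last assertion holds because the annuli lie in $E$, the tori lie in $G$,
and no $Q_A$ meets $\bdy H$.
\end{proof}

\subsection{The excluded slopes}
We now define $S_i$. First put in all short slopes.

Next we ensure that the curves of $\mathcal C$ survive filling. Using the
holonomy, sort them into parabolic and loxodromic elements. A parabolic curve
is freely homotopic to a multiple of a slope on some $T_i$. Find this slope
by search and put it in $S_i$. For the loxodromic curves, compute an upper
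bound $\ell$ for the lengths of their geodesics. A closed geodesic is not
contained in a cusp neighborhood, so these geodesics reach depth at most
$\ell$ in one. Shrink the cusp neighborhoods of Section 3 by distance
$\ell+1$, and put in $S_i$ all slopes of length at most $7$ on the shrunken
cusp.

If we fill any set of cusps along slopes outside the $S_i$, the $2\pi$
theorem gives a complete negatively curved metric. It is unchanged outside
the shrunken cusps, and the cores of the solid tori are geodesics. Each curve
of $\mathcal C$ is then homotopic to a closed geodesic, to a nonzero power of
a core, or to an essential curve in an unfilled cusp. Hence
\begin{equation}\label{E-survive}
\text{every curve of $\mathcal C$ has infinite order in $\pi_1(H')$.}
\end{equation}

Finally, consider each member of $\mathcal G$ containing $T_i$, and double it
along its horizontal boundary. The double has at least two boundary tori. If
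it is irreducible and is not $T^2\times I$, compute the JSJ piece containing
$T_i$. If this piece is hyperbolic, put its short slopes on $T_i$ into $S_i$.
If it is Seifert fibered, its base orbifold has negative Euler characteristic
and its fibration is unique; put the fiber slope into $S_i$.

\begin{proof}[Proof of Proposition \ref{P-long}]
The manifolds $H'$ and $H(\alpha)$ are hyperbolic. The boundary curves of a
component $F_0$ of $F$ have total length at most $6|\chi(F_0)|$ on disjoint
cusp neighborhoods \cite{Ag1,La}, and each capped curve has length greater
than $7$. So every component of $\wh F$ has negative Euler characteristic.

Let $\wh Y$ be $H'$ cut along $\wh F$, with horizontal boundary the two
copies of $\wh F$. It is obtained from $Y$ by attaching 2--handles along the
annuli of $Y\cap T_i$ for $i\in K\setminus K_0$. Let $E_*$ be the union of
those $I$--bundles of Lemma \ref{L-guts} that contain such an annulus, and
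let $\mathcal A$ be its frontier in $Y$. Adding the 2--handles to $E_*$ gives
an $I$--bundle $\wh E_*$. Let $G_*$ be the closure of $Y\setminus E_*$, so
that $\wh Y=G_*\cup_{\mathcal A}\wh E_*$. By \eqref{E-survive}, every
nontrivial wall is $\pi_1$--injective in $H'$. This applies in particular to
the annuli of $\mathcal A$.

A {\it monogon} is a disk in $\wh Y$, with interior disjoint from
$\mathcal A$, whose boundary is the union of a spanning arc of an annulus of
$\mathcal A$ and an arc in $\bdy_h\wh Y$.

\begin{claim}
There is no monogon.
\end{claim}

There is none in $\wh E_*$, since a fiber of an $I$--bundle is not homotopic,
relative to its endpoints, into the horizontal boundary. A monogon in $G_*$
could be extended by a vertical rectangle in $E_*$ to reach an annulus of
$Y\cap\bdy H$. The resulting disk meets that annulus in a spanning arc, and
meets $\bdy_hY$ in an arc joining its two boundary curves. These curves are
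not the two copies of one curve of $\bdy F$, because $F$ is two-sided. So the
arc joins distinct components of $\bdy F$, and $F$ is $\bdy$--compressible.
This contradiction proves the claim.

\begin{claim}
$\wh F$ is incompressible in $H'$.
\end{claim}

Otherwise choose a compressing disk in $\wh Y$ that meets $\mathcal A$ in as
few components as possible. The usual innermost curve and outermost arc
surgeries show that it meets $\mathcal A$ only in spanning arcs. If there are
any, an outermost one in the disk cuts off a monogon. So the disk lies in
$\wh E_*$ or in $G_*$. The first is impossible because the horizontal
boundary of an $I$--bundle is $\pi_1$--injective. The second is impossible
because $F$ is incompressible.

\begin{claim}
If $K_0=\emptyset$, then {\rm(2)} holds.
\end{claim}

Here $H'=H(\alpha)$, so only the statement about fibers remains. Suppose
$\wh Y=\wh F\times I$. An incompressible annulus in this product with both
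boundary curves on one end is parallel into that end \cite{Wa}. If
$\mathcal A$ contained such annuli, an innermost one would give a monogon. So
each annulus of $\mathcal A$ joins the two ends, and $\mathcal A$ is isotopic
to a union of vertical annuli \cite{Wa}. Thus $G_*$ is an $I$--bundle, and so
is $Y=G_*\cup_{\mathcal A}E_*$. Since $Y$ is connected and its horizontal
boundary consists of two copies of $F$, we have $Y=F\times I$. This proves
the claim.

\smallskip
From now on suppose $K_0\neq\emptyset$. Let $D$ be the double of $\wh Y$
along its horizontal boundary. It is irreducible, and $\bdy_h\wh Y$ is
$\pi_1$--injective in it. In particular no component is a solid torus or
$T^2\times I$. For $j\in K_0$, let $Z_j$ be the JSJ piece of $D$ containing
$T_j$.

\begin{claim}
If $Z_j$ is hyperbolic, its short slopes on $T_j$ lie in $S_j$. If $Z_j$ is
Seifert fibered, its fiber slope on $T_j$ lies in $S_j$.
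\end{claim}

Let $W$ be the component in Lemma \ref{L-guts} that contains $T_j$. Its walls
are incompressible in $\wh Y$. Some may be parallel into $\bdy_h\wh Y$. The
regions of parallelism are solid tori, which cannot contain $T_j$, so they
lie outside $W$. Add them to $W$ to get $W'$. Up to homeomorphism this just
declares some walls horizontal, so $W'$ is also a member of $\mathcal G$.

The remaining walls of $W'$ are incompressible. They admit no
$\bdy$--compression to $\bdy_h\wh Y$, since $\wh Y$ is irreducible and they
are not parallel into it. So they double to incompressible tori in $D$. The
double of $W'$ is therefore irreducible. It is not $T^2\times I$: otherwise
its only boundary tori would be $T_j$ and its mirror image, and it would be a
component of $D$.

The JSJ decomposition of $D$ is obtained from those of the double of $W'$ and
of its complement by amalgamating Seifert pieces. This changes neither the
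hyperbolic pieces nor the fiber slope on $T_j$. The claim now follows from
the definition of $S_j$.

\begin{claim}
If some $Z_j$ is Seifert fibered, with fiber slope $a$ on $T_j$, and
$\Delta(\alpha_j,a)=1$, then {\rm(1)} holds.
\end{claim}

The base orbifold of $Z_j$ has negative Euler characteristic. So $Z_j$
contains a vertical annulus $A$, essential in $D$, with both boundary curves
on $T_j$. Isotope $A$ to meet $\bdy_h\wh Y$ minimally; the curves of
intersection are then essential in $A$. Suppose there are none. Then $A$ lies
in the hyperbolic manifold $H'$, and is parallel there into $T_j$. The solid
torus of parallelism contains no component of the incompressible surface
$\wh F$. So $A$ is boundary parallel in $D$, a contradiction. Hence $A$ meets
$\bdy_h\wh Y$, and a subannulus adjacent to $T_j$ is as required in (1).

\smallskip
We may now assume, for every $j\in K_0$, that either $Z_j$ is hyperbolic and
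$\alpha_j$ is not short in it, or $Z_j$ is Seifert fibered and $\alpha_j$ has
distance at least $2$ from the fiber. (Distance $0$ is excluded because
$\alpha_j\notin S_j$.) The same holds for the mirror images. Fill $D$ along
all these slopes and their mirror images. The result $D^+$ is the double of
the manifold obtained by cutting $H(\alpha)$ along $\wh F$.

The filled hyperbolic pieces remain hyperbolic. Each filled Seifert piece had
a base of negative Euler characteristic, and gains a cone point for every
filled torus. Its new base is therefore not a disk with at most one cone
point, a sphere with at most two, or a projective plane with none. So it is
irreducible and its boundary, if any, is incompressible. Hence $D^+$ is
irreducible and the JSJ tori of $D$ remain incompressible in it. A
compressing disk for $\wh F$ in $H(\alpha)$ would double to an essential
sphere in $D^+$. So $\wh F$ is incompressible in $H(\alpha)$.

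Finally, suppose $\wh F$ is a fiber. Then $D^+=\wh F\times S^1$ with
$\chi(\wh F)<0$. Incompressible tori in this product are vertical, so each
filled piece is the product of $S^1$ and a surface other than a disk or
sphere. Such a product is not hyperbolic, and has no Seifert fibration with
an exceptional fiber. This contradicts the description of the filled $Z_j$.
So $\wh F$ is not a fiber, and (2) holds.
\end{proof}

\section{Decision Problems: Haken and Fibered Fillings}

\subsection{Tame patterns}
Call a pattern {\it tame} if we are given formulas defining $\Rel(R_e)$ for
each edge $e$ that meets no block $V$, and defining the cone of the set of
slopes of each leg. If each $R_i$ is a Boolean combination of finite sets and
lines, the filling pattern is tame by Lemma \ref{L-definable}.

\begin{lem}\label{L-tame}
Filling moves, collapsing moves, and the splittings used in Proposition
\ref{P-reduce} take tame patterns to tame patterns.
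\end{lem}

\begin{proof}
Those splittings intersect a cone with the cone of a Boolean combination of
points and lines. A filling makes changes of basis and introduces one-element
labels. It may also turn an edge $e$ that met no solid torus into a leg. The
new cone is then the image, under the relation $\Rel(R_e)$ or its inverse, of
the nonzero multiples of the meridian. For a collapse, the relation of
\eqref{E-merge} is the composite of the relations of its factors, and
$\Rel(AU^S)$ is definable by Lemma \ref{L-definable}. If just one of
$e_1,e_2$ is a leg, the new cone is the image of its cone under the other
relations. If both are legs, the new edge joins two solid tori and there is
nothing to check.
\end{proof}

Let $\Pi$ be connected, reduced and tame. Consider a leg on the torus $T_i$
of a hyperbolic block $H$. Let $R_i$ now denote its set of slopes, and let
$S_i$ be given by Proposition \ref{P-long}. Call two slopes of
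$R_i\setminus S_i$ {\it equivalent} if they lie on the same lines $L_a$,
$a\in S_i$. There are finitely many equivalence classes. They are rational,
so we can choose a {\it representative} of each.

A {\it descendant} of $\Pi$ is obtained by restricting one such leg to a
single slope, either an element of $R_i\cap S_i$ or a representative, and
then making the filling move. There are finitely many descendants. They are
tame, and by Lemma \ref{L-volume} they have smaller volume than $\Pi$. Every
manifold given by a descendant is given by $\Pi$.

We will use the following standard observation. Suppose $H(\alpha)$ is
hyperbolic and contains a connected surface that is a fiber, or is closed and
incompressible of negative Euler characteristic. Isotope the surface to meet
the filling solid tori in as few meridian disks as possible. It then has the
form $\wh F$, where $F$ is essential in $H$ and compatible with $\alpha$.

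\subsection{Fibered manifolds}
For a block $b$ and a class $z\in H_2(b,\bdy b;\Z)$, write $\bdy_Tz$ for the
component of $\bdy z$ in the boundary torus $T$. Call $z$ {\it fibered} if it
is dual to a fibration $b\to S^1$, possibly with disconnected fibers. For
$b=P$ this means $z\cdot f\neq0$. For $b=H$, the fibered classes are the
lattice points in the open cones over certain top-dimensional faces of the
Thurston norm ball \cite{Th2}. The ball and norm-minimizing surfaces can be
computed \cite{TW}, and one can decide whether a surface is a fiber
\cite{JT}, \cite[\S5]{JS}. Testing one class over each face, we find that in
both cases the fibered classes form a computable definable set.

Let $\Pi$ be connected, reduced and tame, of form (S), (H) or (T). Let
$\Phi(\Pi)$ be the assertion that there are classes $z_b$, one for each block
$b$ that is not a solid torus, such that:
\begin{enumerate}
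\item[(i)] each $z_b$ is fibered;
\item[(ii)] if an edge $e$ runs from $T\subset\bdy b$ to $T'\subset\bdy b'$
and is not a leg, then $(\bdy_Tz_b,-\bdy_{T'}z_{b'})\in\Rel(R_e)$;
\item[(iii)] if $T\subset\bdy b$ belongs to a leg, then $\bdy_Tz_b$ lies in
the cone of the slopes of that leg.
\end{enumerate}
By Theorem \ref{T-div}, we can decide whether $\Phi(\Pi)$ holds.

\begin{lem}\label{L-fibered}
Such a pattern $\Pi$ has a member that fibers over $S^1$ if and only if
$\Phi(\Pi)$ holds or some descendant has a member that fibers over $S^1$.
\end{lem}

\begin{proof}
Suppose $\Phi(\Pi)$ holds, and choose gluing maps witnessing (ii) and (iii).
The fibrations of the blocks extend over the solid tori by (iii). By (ii)
they induce homotopic, and hence isotopic, fibrations on the two sides of
every other edge. So they fit together to fiber the member. This proves
sufficiency.

Conversely, suppose a member fibers. In case (T), isotope a fiber to meet the
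tori between pieces minimally. None of these tori misses the fiber. Otherwise
it would be parallel to the fiber, and the pieces would be copies of
$T^2\times I$, contrary to Lemma \ref{L-cases}. So the tori are cut into
vertical annuli in the complementary product, and the fibration can be taken
to restrict to a fibration of each piece. Let $z_b$ be the restriction of the
class of the fiber to the block $b$. Then (ii) holds. On a leg, $\bdy_Tz_b$
is a multiple of the meridian, and it is nonzero if $z_b$ is fibered. So it
is enough to establish (i) or to find a fibered member of a descendant.

Let $b=P$. If $P$ has two or three legs, then $f$ generates the rational
first homology of its piece, so $z_b\cdot f\neq0$. If it has fewer, the piece
is not an annulus bundle. Its fiber is therefore horizontal rather than
vertical, and again $z_b\cdot f\neq0$.

Let $b=H$, with piece $H(\alpha)$. If $H$ has no legs, then $z_b$ is fibered.
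If some $\alpha_i\in S_i$, our member belongs to a descendant. Otherwise
write a connected fiber of the piece as $\wh F$, and apply Proposition
\ref{P-long}. In case (1), replace $\alpha_j$ by its representative, which
also lies in $L_a$. By Lemma \ref{L-twist}, $\wh F$ is a fiber of the new
piece. Its boundary is unchanged, so the new fibration fits together with
those of the other pieces. This gives a fibered member of a descendant. In
case (2), $F$ is a fiber of $H$. Since $z_b$ is a nonzero multiple of $[F]$,
it is fibered.
\end{proof}

\subsection{Haken manifolds}
Let $\Pi$ be connected, reduced and tame, of form (H), with block $H$ and
legs on $T_1,\dots,T_k$, where $k\geq1$. We use the triangulation of Section
5 and its projective solution space. The {\it carrier} of a normal surface is
the smallest face containing its projective class. We need the following
theorem of Jaco--Oertel and Jaco--Tollefson, in the form stated in
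\cite[Theorem 5.1]{JS}.

\begin{thm}\label{T-carrier}\cite{JO,JT}
Let $F$ be a two-sided, incompressible, $\bdy$--incompressible normal surface
in an irreducible 3--manifold, of least weight in its isotopy class. Then
each rational point of its carrier is the projective class of an embedded,
two-sided, incompressible and $\bdy$--incompressible normal surface.
\end{thm}

Consider the faces $C$ whose interior rational points represent embedded
surfaces that meet every $T_i$ and have no trivial boundary curves. This is a
condition on which disk types occur. For such a face, one of the three normal
arc coordinates on each $T_i$ vanishes throughout $C$. The class of the
coherently oriented boundary in $H_1(T_i)$ is then a linear function of the
normal coordinates \cite[\S3]{JS}.

By Theorem \ref{T-div}, we can decide whether there is an integer point over
the interior of $C$ whose boundary class lies in $\Cone(R_i\setminus S_i)$
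for every $i$. If there is, find one by search, call it $F_C$, and let
$\alpha_C$ be its boundary multislope. Call $H(\alpha_C)$ a {\it test
manifold}. There are finitely many test manifolds, and each is given by a
member of $\Pi$.

\begin{lem}\label{L-haken}
Such a pattern $\Pi$ has a Haken member if and only if some test manifold is
Haken or some descendant has a Haken member.
\end{lem}

\begin{proof}
Sufficiency is clear. All members of $\Pi$ are hyperbolic, so a member is
Haken as soon as it contains an incompressible surface. Suppose $H(\alpha)$
is a Haken member. If some $\alpha_i\in S_i$, it belongs to a descendant.
Otherwise write a connected incompressible surface in it as $\wh F$, with $F$
essential in $H$.

If alternative (1) of Proposition \ref{P-long} holds, replace $\alpha_j$ by
its representative. By Lemma \ref{L-twist} we get a Haken member of a
descendant.

Suppose (1) fails and $K_0\neq\emptyset$. Choose $j\in K_0$ and replace
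$\alpha_j$ by its representative. This changes neither $H'$ nor $\wh F$, nor
the set of lines $L_a$, $a\in S_j$, containing $\alpha_j$. So (1) still
fails. By (2), $\wh F$ is incompressible in the new filling, and again a
descendant has a Haken member.

Finally suppose $K_0=\emptyset$. Isotope $F$ to a least weight normal
surface, and let $C$ be its carrier. The surface $F$ itself shows that $F_C$
is defined. By Theorem \ref{T-carrier}, some surface in the projective class
of $F_C$ is two-sided, incompressible and $\bdy$--incompressible. Discard its
closed components. What remains is an essential surface that is compatible
with $\alpha_C$ and meets every $T_i$. For this surface alternative (1) of
Proposition \ref{P-long} cannot occur. So it caps off to an incompressible
surface in $H(\alpha_C)$.
\end{proof}

We can now prove the main theorem of this section.

\begin{thm}\label{T-essential}
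Given a link-manifold $X$ and, on each $T_i$, a Boolean combination $R_i$ of
finite sets of slopes and lines, there are algorithms to decide whether there
exists $\alpha\in R_1\times\dots\times R_k$ such that $X(\alpha)$
\begin{enumerate}
\item contains an incompressible surface;
\item is Haken;
\item fibers over $S^1$.
\end{enumerate}
\end{thm}

\begin{proof}
We decide these questions for the members of any tame pattern, by recursion
on its volume. By Proposition \ref{P-reduce} and Lemma \ref{L-tame}, we may
assume that the pattern is reduced. Its components vary independently and
give prime manifolds. A connected sum of prime manifolds contains an
incompressible surface exactly when some summand is Haken. It is Haken, or
fibered, exactly when one summand is Haken, or fibered, and all the others
are $S^3$. By Lemma \ref{L-cases} we can tell which components have a member
equal to $S^3$. So it remains to decide whether a connected, reduced, tame
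pattern has a Haken member, and whether it has a fibered member.

In form (L), no member is Haken, and a member fibers exactly when the
meridians agree. In form (B), every member is Haken and fibered. In forms
(S), (H) and (T), Lemma \ref{L-fibered} reduces the fibering question to
$\Phi$ and the descendants.

For the Haken question, every member of form (T) is Haken. A member of form
(S) is Haken exactly when it fibers. A pattern of form (H) with no legs is a
single closed irreducible manifold, to which the algorithm of \cite{JO}
applies. For form (H) with legs, apply that algorithm to the test manifolds,
and pass to the descendants, using Lemma \ref{L-haken}.

Each call makes finitely many further calls, all on patterns of smaller
volume. By Lemma \ref{L-volume} and K\"onig's lemma the recursion stops.
\end{proof}

\medskip
\noindent{\bf Algorithms S, H and F.} {\it Decide the three questions of
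Theorem \ref{T-essential}.}

{\bf Step 1.} Build the filling pattern.

{\bf Step 2.} Reduce the pattern, updating the formulas as in Lemma
\ref{L-tame}. Sort the components by the forms of Lemma \ref{L-cases}.

{\bf Step 3.} For each hyperbolic block with legs, compute the sets $S_i$,
the representatives and the descendants.

{\bf Step 4.} Decide $\Phi$ for the components of forms (S), (H) and (T). For
those of form (H), check whether a test manifold is Haken, or whether the
block itself is Haken if it is closed. Apply Steps 2--5 to each descendant.

{\bf Step 5.} Combine the answers for the components as in the proof of
Theorem \ref{T-essential}.

\section{Summary comments}

Theorems \ref{T-exceptional} and \ref{T-essential} together remove the
restriction to one boundary torus from all six existence problems of
\cite{JS}. They do so with different degrees of precision. For Haken and
fibered fillings we change slopes to representatives, and keep only one
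surface from each face. This preserves the existence of a solution but loses
track of the others.

\begin{prob}
Given a link-manifold, can one decide whether it has infinitely many Haken,
or infinitely many fibered, Dehn fillings?
\end{prob}

Theorem \ref{T-div} is about existential statements. It does not let us ask
that an incompressible surface fail to exist.

\begin{prob}
Given a link-manifold, can one decide whether some Dehn filling is hyperbolic
and not Haken?
\end{prob}

Finally, our termination proofs use the well-ordering of volumes and give no
bound on the running time. The existence of an $S^3$ filling is already
NP--hard \cite{dMRST}.

\begin{prob}
Do the problems of Theorems \ref{T-exceptional} and \ref{T-essential} have
algorithms with elementary recursive running time?
\end{prob}

\end{document}
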